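\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cs}{\mathsf{c}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\me}[1]{\langle #1\rangle}
\newcommand{\epe}{\varepsilon'/\varepsilon}

\title{Chiral loops and isospin violation in $\epe$\\ for general four-quark interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chiral loop and isospin-breaking corrections to $\epe$ are known for the operators of the Standard Model. We extend the loop corrections, and the $m_d-m_u$ corrections enhanced by the $\Delta I=1/2$ rule, to every non-derivative chiral vertex that a $\Delta S=1$ four-quark operator can generate. Both are obtained in closed form at next-to-leading order. A double ratio free of final-state interactions then fixes the two missing $\Delta I=3/2$ matrix elements from existing lattice data, with estimated errors of 9\% and 12\%. The colour-singlet tensor matrix element is about half the model estimate in current use. Operators with an $\bar ss$ pair acquire an $I=2$ amplitude, which we also determine. The Standard Model prediction is unchanged.
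\end{abstract}

\section{INTRODUCTION}

Direct CP violation in $K\to\pi\pi$ is measured to be ${\rm Re}(\epe)=(16.6\pm2.3)\cdot10^{-4}$ \cite{ABB}. This number constrains any new interaction that turns a strange quark into a down quark. In terms of the isospin amplitudes
\begin{equation}
A_{+-}=A_0e^{i\chi_0}+\tfrac1{\sqrt2}A_2e^{i\chi_2},\qquad
A_{00}=A_0e^{i\chi_0}-\sqrt2A_2e^{i\chi_2},
\end{equation}
and up to a phase close to zero,
\begin{equation}\label{eps}
\frac{\varepsilon'}{\varepsilon}=\frac{{\rm Im}A_2-\omega\,{\rm Im}A_0}{\sqrt2\,|\varepsilon|\,{\rm Re}A_0},\qquad \omega\simeq0.0453 .
\end{equation}

Pich \cite{Pich} reviewed two long-distance effects on this ratio. Chiral loops raise $A_0$ and lower $A_2$ \cite{PPS}. Isospin violation lets a $\Delta I=1/2$ operator feed $A_2$, with a relative weight $\Omega_{\rm IB}={\rm Im}A_2/(\omega\,{\rm Im}A_0)$ \cite{CENP}. The latest update finds a total isospin correction $\Omega_{\rm eff}=0.11\pm0.09$ and ${\rm Re}(\epe)=(14\pm5)\cdot10^{-4}$ \cite{CGPR}. A nonet treatment gives a larger correction \cite{BG}. Lattice QCD gives $(21.7\pm8.4)\cdot10^{-4}$ \cite{RBC}, and the inclusion of isospin breaking on the lattice is under study \cite{CL}.

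All this work concerns the Standard Model operators. The general formula for $\epe$ \cite{master,ABB} contains thirteen more, together with mirror images. Their matrix elements are taken from the Dual QCD model \cite{ABG}, evaluated in the chiral limit without pion rescattering or isospin violation.

Here we carry the analysis of Ref.~\cite{Pich} over to the general case. We obtain:
\begin{itemize}
\item the one-loop amplitudes of all non-derivative vertices in both isospin channels, eqs.~(\ref{D2}), (\ref{D0}) and (\ref{Os0});
\item a relation, eq.~(\ref{double}), that gives the scalar and tensor matrix elements in terms of quantities already computed on the lattice;
\item the $I=2$ amplitudes induced by $m_d-m_u$ from all non-derivative $\Delta I=1/2$ vertices at next-to-leading order, eq.~(\ref{IB}).
\end{itemize}
The gain is in the general prediction. We do not reduce the uncertainty of the Standard Model value.

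Chiral symmetry has been used before to transfer lattice results between operators. Ref.~\cite{CDVM} related right-handed currents to the electroweak penguins at lowest order. Ref.~\cite{CDGM} related kaon mixing to $\pi^-\to\pi^+$ transitions at one loop. We follow the same idea.

\section{THEORETICAL FRAMEWORK}

Below the charm mass there are twenty $\Delta S=1$ four-quark operators, up to mirror images \cite{ABG}. A mirror image has the opposite $K\to\pi\pi$ amplitude. Four of the twenty are products of left-handed currents, whose amplitudes vanish in the chiral limit. The other sixteen can be taken to be
\begin{align}
O_q^+&=(\bar s_Ld_R)(\bar q_Lq_R), & O_{u'}^+&=(\bar s_Lu_R)(\bar u_Ld_R),\nonumber\\
O_q^-&=(\bar s_Ld_R)(\bar q_Rq_L), & O_{u'}^-&=(\bar s_Lu_R)(\bar u_Rd_L),
\end{align}
with $q=u,d,s$, and their colour-crossed partners $\tilde O$. Left-right current products and tensor products reduce to these by Fierz identities, understood in a scheme that preserves them \cite{BMU}. For example, with $\sigma_{\mu\nu}=\frac i2[\gamma_\mu,\gamma_\nu]$,
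\begin{equation}\label{tensor}
T_d=(\bar s_L\sigma_{\mu\nu}d_R)(\bar d_L\sigma^{\mu\nu}d_R)=-4O_d^+-8\tilde O_d^+,\qquad
\tilde T_d=-8O_d^+-4\tilde O_d^+ .
\end{equation}
Inside $K\to\pi\pi$ amplitudes the two dominant Standard Model operators are
\begin{equation}\label{Q68}
Q_6=-8\,(O_{u'}^-+O_d^--O_s^-),\qquad Q_8=-12\,O_{u'}^--\tfrac12Q_6 .
\end{equation}
The crossed operators give $Q_5$ and $Q_7$ in the same way.

Let $\me{O}_I$ be the contribution of $O$ to the amplitude of isospin $I$. For either sign and either colour structure, $O_u+O_{u'}-O_d$ has $\Delta I=3/2$, while $O_u+O_d$, $O_{u'}+O_d$ and $O_s$ have $\Delta I=1/2$. In the isospin limit, therefore,
\begin{equation}\label{iso}
\me{O_u}_2=\me{O_{u'}}_2=-\me{O_d}_2,\qquad \me{O_s}_2=0,\qquad \me{O_d}_0=\me{O_u+O_{u'}}_0 .
\end{equation}
The only $I=2$ matrix elements not fixed by Standard Model operators are thus $\me{O_d^+}_2$ and $\me{\tilde O_d^+}_2$. Since $\omega$ is small, they are the most important unknowns in eq.~(\ref{eps}).

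\section{CHIRAL PERTURBATION THEORY}

We write the Goldstone matrix as $U=e^{iX}=\cs+i\,\sn$, with $\cs=\cos X$ and $\sn=\sin X$. The mass matrix is $\chi=2B_0\,{\rm diag}(m_u,m_d,m_s)$, and $F$ is the decay constant in the chiral limit \cite{GL}. The density $\bar q_L^jq_R^i$ transforms like $U_{ij}$.

Without derivatives or quark masses, the $O^-$ have a single realization, in the $(8,8)$ representation. The $O^+$ contain $(6,\bar6)$ and $(\bar3,3)$ parts, and the second is realized by $U^\dagger_{ds}$. The parity-odd part of $U^\dagger_{ds}$ is proportional to $\sn_{ds}$, the divergence of an axial current. Its on-shell matrix elements vanish \cite{BDSPW}, so multiples of it can be dropped. This leaves
\begin{equation}\label{LO}
O_q^\pm\to G_\pm\,U_{ds}\,(U^{\pm1})_{qq},\qquad O_{u'}^\pm\to G_\pm\,U_{us}\,(U^{\pm1})_{du},
\end{equation}
with two further constants $\tilde G_\pm$ for the crossed operators. The parity-odd part of each product is
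\begin{equation}
U_{ij}(U^{\pm1})_{kl}\to\pm i\,(\cE\pm\cA),\qquad \cE=\cs_{ij}\sn_{kl},\qquad \cA=\sn_{ij}\cs_{kl}.
\end{equation}
The term $\cE$ describes pion emission and $\cA$ kaon annihilation. Because $\det U=1$ and $U^\dagger U=1$, the vertices (\ref{LO}) give no amplitude to $O_u^+-O_{u'}^+$ or to $Q_6$, at any loop order. With eq.~(\ref{iso}), it is then enough to compute $O_{u'}^\pm$ and $O_s^\pm$ in the isospin limit.

After removal of the term $\sn_{ds}$, the cubic vertices are $\cE=-\frac12(X^2)_{ij}X_{kl}$ and $\cA=-\frac12X_{ij}(X^2)_{kl}$. Including $\pi^0$--$\eta$ mixing, $X_{qq}=n_q\pi^0/F$, where
\begin{equation}
(n_u,n_d,n_s)=(1+2\zeta,\,-1+2\zeta,\,-4\zeta),\qquad \zeta=\frac1{8R},\qquad R=\frac{m_s-\hat m}{m_d-m_u},
\end{equation}
and $\hat m=(m_u+m_d)/2$. We use $R=38.1\pm1.5$ \cite{CGPR}. Up to a common factor $\cN$, the tree amplitudes $(A_{+-},A_{00})$ are
\begin{equation}\label{tree}
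\cE_{u'}:(1,0),\qquad \cA_{u'}:(0,0),\qquad \cE_q:(0,-n_un_q),\qquad \cA_q:(1-\delta_{qs},\,n_q^2).
\end{equation}

Isospin violation already depends on the operator at this order. For $O_u^\pm+O_d^\pm$ one finds $\Omega_{\rm IB}=\pm2\sqrt2\,\zeta/(3\omega)=\pm0.068$, against $0.137$ for the Standard Model octet. For $O_s^\pm$ the whole tree amplitude violates isospin. Electromagnetism does not change eq.~(\ref{tree}): the vertices do not depend on the meson masses, and $\sn_{ds}$ remains a divergence because $d$ and $s$ have equal charges.

\section{CHIRAL CORRECTIONS}

We use the background field method \cite{GL}, which was applied to four-quark operators in Ref.~\cite{BF}. Put $U=u\,e^{i\xi}u$, where $u=e^{iX/2}$ is the background. The traceless fluctuation $\xi$ has the Lagrangian
\begin{equation}\label{Lxi}
{\cal L}_\xi=\frac{F^2}4\tr\Big\{(\partial_\mu\xi+[\Gamma_\mu,\xi])^2+\tfrac14[u_\mu,\xi]^2-\tfrac12\xi^2\chi_+\Big\}.
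\end{equation}
To the order needed, $u_\mu=-\partial_\mu X$, $\Gamma_\mu=\frac18[X,\partial_\mu X]$ and $\chi_+=2\chi-\frac14\{X,\{X,\chi\}\}$.

The one-loop amplitude is the cubic term of the weak vertex averaged over $\xi$, with each external meson $P$ normalized by its own decay constant $F_P$. If the average contains a linear term $\ell X_{ds}$, we subtract $\ell\,\sn_{ds}$. This accounts for the kaon pole diagram.

Denote the average by a bar, and let $\xi_a=\tr(a\xi)$ and $\xi_b=\tr(b\xi)$ be mass eigenstates. Without background,
\begin{equation}\label{tad}
\av{\xi_a\xi_b}=4\mu_a\tr(ab),\qquad \mu_P=\frac{M_P^2}{32\pi^2F^2}\ln\frac{M_P^2}{\nu_\chi^2}.
\end{equation}
Now take $X=\phi_1N_1+\phi_2N_2$, with on-shell plane waves $\phi_i$ of total momentum $q$. One insertion of the $O(X^2)$ vertices of eq.~(\ref{Lxi}) adds
\begin{align}\label{bub}
\av{\xi_a\xi_b}=\frac{\phi_1\phi_2}{4F^2}\Big\{&\Big[(M_1^2+M_2^2-q^2)\tr\big([N_1,a][N_2,b]+[N_2,a][N_1,b]\big)+\tfrac12\tr\big(\{a,b\}W\big)\Big]J_{ab}\nonumber\\
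&+\tr\big([N_1,N_2][a,b]\big)\,(M_1^2-M_2^2)(M_a^2-M_b^2)\,\frac{\bar J_{ab}}{q^2}\Big\},
\end{align}
with an extra factor $\frac12$ for the square of a single field. Here $W=\{N_1,\{N_2,\chi\}\}+\{N_2,\{N_1,\chi\}\}$, $\bar J(q^2)=J(q^2)-J(0)$ and
\begin{equation}
J_{ab}(q^2)=-\frac1{16\pi^2}\int_0^1\!dz\,\Big[1+\ln\frac{zM_a^2+(1-z)M_b^2-z(1-z)q^2-i0}{\nu_\chi^2}\Big].
\end{equation}

With $\Delta=M_K^2-M_\pi^2$, the combinations that occur are
\begin{align}
f_0&=\frac{2M_K^2-M_\pi^2}{2F^2}J_{\pi\pi}, & g_1&=\frac{(3M_\pi^2-2M_K^2)J_{K\pi}-3\Delta^2\bar J_{K\pi}/M_\pi^2}{8F^2},\nonumber\\
f_2&=\frac{2M_\pi^2-M_K^2}{2F^2}J_{\pi\pi}, & g_3&=\frac{M_K^2J_{K\pi}}{2F^2},\\
f_K&=\frac{M_K^2J_{KK}}{4F^2},\quad f_\eta=\frac{M_\pi^2J_{\eta\eta}}{18F^2}, & g_\eta&=\frac{(M_\pi^2-2M_K^2)J_{K\eta}-\Delta^2\bar J_{K\eta}/M_\pi^2}{24F^2}.\nonumber
\end{align}
The $f$'s are evaluated at $q^2=M_K^2$ and the $g$'s at $q^2=M_\pi^2$. We take $M_\pi=135.0$~MeV, $M_K=497.7$~MeV, $3M_\eta^2=4M_K^2-M_\pi^2$ and $F\to F_\pi=92.4$~MeV. At $\nu_\chi=0.77$~GeV,
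\begin{gather}
\mu_\pi=-0.0235,\quad \mu_K=-0.0802,\quad \mu_\eta=-0.0726,\nonumber\\
f_0=0.430+0.467i,\quad f_2=-0.190-0.207i,\quad f_K=0.0027,\quad f_\eta=-0.0002,\\
g_1=-0.0515,\quad g_3=0.0638,\quad g_\eta=0.0028 .\nonumber
\end{gather}

The loops are fixed by chiral symmetry and are the same for both colour structures. For the local terms we follow Ref.~\cite{Pich}: we use their large-$N_C$ values at $\nu_\chi=0.77$~GeV and vary $\nu_\chi$ from 0.6 to 1~GeV. The resulting errors are estimates of the missing $1/N_C$ terms, not bounds. Local terms refer to the colour-singlet operators unless stated otherwise.

\subsection{One-loop amplitudes}

\paragraph{Factorizable terms.} When both $\xi$ come from the same matrix, $U$ is replaced by $u(1-\frac12\av{\xi^2})u$. Without background, $v=-\frac12\av{\xi^2}$ is diagonal, with
\begin{equation}
v_u=v_d=-3\mu_\pi-2\mu_K-\tfrac13\mu_\eta,\qquad v_s=-4\mu_K-\tfrac43\mu_\eta .
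\end{equation}
In $\cE$ the pion factor is multiplied by $1+v_u$. The $K\pi$ scalar form factor is multiplied by $1+\frac14(3v_u+v_s)+g_1+g_\eta$.

To match the convention of Refs.~\cite{Pich,CENP} we take $\cN\propto F_\pi^3/F^6$. The external legs then supply $F^6/(F_\pi^5F_K)$, whose loop part is $\frac14(43\mu_\pi+26\mu_K+3\mu_\eta)$ \cite{GL}. These relative corrections add up to
\begin{equation}
\Phi=\tfrac{11}2\mu_\pi+2\mu_K-\tfrac16\mu_\eta+g_1+g_\eta=-0.326 .
\end{equation}

The remaining, non-factorizable terms are averages of products of
\begin{align}\label{var}
\delta\sn&=\xi-\tfrac18(X^2\xi+2X\xi X+\xi X^2),\nonumber\\
\delta\cs&=-\tfrac12\{X,\xi\}+\tfrac1{48}(X^3\xi+3X^2\xi X+3X\xi X^2+\xi X^3).
\end{align}
Below, $E_{ij}$ is a matrix unit, $y={\rm diag}(1,1,-2)$ and $\hat\eta=\frac16\tr(y\xi)=-\frac12\xi_{ss}$. Monomials that cannot contribute are omitted.

\paragraph{$I=2$.} As on the lattice \cite{RBC}, the Wigner--Eckart theorem lets us use $K^+\to\pi^+\pi^+$, with the vertex $U_{ds}(U^{\pm1})_{du}$. The background is
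\begin{equation}\label{bgI}
X=xE_{du}+kE_{us}+hy ,
\end{equation}
where $x$ is the pion field and $k$ the kaon field. Here $h=0$; we keep it in two formulae for use in Section~\ref{sec:IB}. Eq.~(\ref{var}) gives
\begin{align}\label{varI}
\delta\cs_{ds}&=-\tfrac12(x\xi_{us}+k\xi_{du}-h\xi_{ds})+\tfrac1{16}xk\,(x\xi_{ud}-3h\xi_{ss}),\nonumber\\
\delta\sn_{ds}&=\xi_{ds}-\tfrac18(xk\xi_{uu}-2hx\xi_{us}+hk\xi_{du}),\\
\delta\sn_{du}&=\xi_{du}-\tfrac18(xk\xi_{su}+2x^2\xi_{ud}),\qquad
\delta\cs_{du}=-x\hat\eta+\tfrac1{16}x^2k\,\xi_{sd},\nonumber
\end{align}
and eq.~(\ref{bub}) gives
\begin{equation}
\av{\xi_{du}^2}=f_2x^2,\qquad \av{\xi_{us}\xi_{du}}=\tfrac13(2g_1+g_3)\,xk,\qquad \av{\xi_{ds}\hat\eta}=-g_\eta\,xk .
\end{equation}
In units of the tree vertex $-\frac12x^2k$, the averages of $\delta\cs_{ds}\delta\sn_{du}$ and $\delta\sn_{ds}\delta\cs_{du}$ are respectively
\begin{equation}\label{NEA}
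N_E=f_2+\tfrac13(2g_1+g_3)-\tfrac12(3\mu_\pi+\mu_K),\qquad
N_A=-2g_\eta-\tfrac12\mu_K-\tfrac16\mu_\eta .
\end{equation}
The relative loop correction to $\me{O_{u'}^\pm}_2$ is therefore
\begin{equation}\label{D2}
\Delta_2^\pm=\Phi+N_E\pm N_A .
\end{equation}

\paragraph{$I=0$.} For $K^0\to\pi^+\pi^-$ we take $X=xE_{du}+pE_{ud}+kE_{ds}$. Then
\begin{align}
\delta\cs_{us}&=-\tfrac12(p\xi_{ds}+k\xi_{ud})+\tfrac1{12}xpk\,\xi_{ud}, &
\delta\sn_{du}&=\xi_{du}-\tfrac14x(p\xi_{du}+k\xi_{sd}),\nonumber\\
\delta\cs_{du}&=-\tfrac12(2x\hat\eta+k\xi_{su})+\tfrac1{12}xpk\,\xi_{su}, &
\delta\sn_{us}&=\xi_{us}-\tfrac18p(x\xi_{us}+k\xi_{dd}),\nonumber\\
\delta\cs_{ds}&=-\tfrac12(x\xi_{us}-k\xi_{uu})+\tfrac1{48}xpk(2\xi_{uu}+3\xi_{dd}), &
\delta\sn_{ss}&=\xi_{ss}-\tfrac18pk\,\xi_{su},\nonumber\\
\delta\cs_{ss}&=-\tfrac12k\xi_{sd}+\tfrac1{48}xpk\,\xi_{sd}, &
\delta\sn_{ds}&=\xi_{ds}-\tfrac18xp\,\xi_{ds}.
\end{align}
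Each line holds the two factors of one vertex. The background-dependent contractions are
\begin{gather}
\av{\xi_{ud}\xi_{du}}=\tfrac13(2f_0+f_2)\,xp,\qquad \av{\xi_{us}\xi_{su}}=\av{\xi_{ds}\xi_{sd}}=f_K\,xp,\qquad \av{\hat\eta^2}=f_\eta\,xp,\nonumber\\
\av{\xi_{ds}\xi_{du}}=g_3\,xk,\qquad \av{\xi_{us}\hat\eta}=-g_\eta\,pk .
\end{gather}
The four lines produce linear terms with $\ell=-2\mu_\pi$, $-2\mu_K$, $-\frac23\mu_\eta$ and $-2\mu_K$. Each subtraction adds $\frac16\ell\,xpk$. In units of $-\frac12xpk$, the non-factorizable terms are
\begin{align}
\cE_{u'}&:\ \tfrac13(2f_0+f_2)+g_3-\mu_\pi-\mu_K, & \cA_{u'}&:\ N_A+f_K,\nonumber\\
\cE_s&:\ 2g_\eta+2f_\eta+\tfrac12(\mu_\eta-\mu_K), & \cA_s&:\ f_K .
\end{align}
The factorizable terms add $\Phi$ to $\cE_{u'}$ and, through $\av{(\xi^2)_{ss}}$, $2f_K+4f_\eta$ to $\cA_s$.

For $O_{u'}^\pm$ the relative correction to $A_{+-}$ is $\frac23\Delta_0^\pm+\frac13\Delta_2^\pm$. Hence
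\begin{align}
\Delta_0^\pm&=\Phi+f_0+\tfrac13(4g_3-g_1)-\tfrac14(3\mu_\pi+5\mu_K)\pm\big(N_A+\tfrac32f_K\big),\label{D0}\\
\me{O_s^\pm}_0&=\cN G_\pm\Big\{3f_K+4f_\eta\pm\big[2g_\eta+2f_\eta+\tfrac12(\mu_\eta-\mu_K)\big]\Big\}.\label{Os0}
\end{align}
Table~\ref{tab:loops} gives the values. The entries $\Delta_0^-$ and $\Delta_2^-$ reproduce the electroweak penguin corrections $0.27+0.47i$ and $-0.50-0.21i$ of Ref.~\cite{Pich}. To our knowledge the others are new.

\begin{table}[ht]
\centering
\caption{One-loop corrections, with the variation under a change of $\nu_\chi$.}\label{tab:loops}
\medskip
\begin{tabular}{lccc}
\hline
 & $\Delta_0$ & $\Delta_2$ & $\me{O_s}_0/(\cN G)$\\
\hline
$O^-$, $(8,8)$ & $(0.27\pm0.01)+0.47i$ & $(-0.50\pm0.19)-0.21i$ & $0.00\pm0.09$\\
$O^+$, $(6,\bar6)$ & $(0.37\pm0.17)+0.47i$ & $(-0.41\pm0.09)-0.21i$ & $0.02\pm0.05$\\
\hline
\end{tabular}
\end{table}

\subsection{Relation to kaon mixing}

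The same constants govern $K^0$--$\bar K^0$ mixing. Let $\cM_2$ and $\cM_4$ be the mixing matrix elements of $(\bar s_Ld_R)^2$ and $(\bar s_Ld_R)(\bar s_Rd_L)$, and $\cM_3$, $\cM_5$ those of their crossed partners. The parity-even vertices are $G_\pm(\cs_{ds}^2\mp\sn_{ds}^2)$.

All corrections to $\sn_{ds}^2$ cancel in the ratio $\cM_2/\cM_4$. For $X=kE_{ds}$ one has $\delta\cs_{ds}=\frac12k\xi_{uu}$, whose square averages to $k^2(\frac12\mu_\pi+\frac16\mu_\eta)$. This gives the known result \cite{BV}
\begin{equation}
\cM_2/\cM_4=-(G_+/G_-)\big(1-\mu_\pi-\tfrac13\mu_\eta\big).
\end{equation}
We eliminate $G_+/G_-$ using eqs.~(\ref{Q68}), (\ref{iso}), (\ref{D2}) and (\ref{D0}), and find
\begin{equation}\label{double}
\boxed{\ \me{O_d^+}_2=\frac{r_2}{12}\,\frac{\cM_2}{\cM_4}\,\me{Q_8}_2,\qquad
\me{O_d^+}_0=-\frac{r_0}{6}\,\frac{\cM_2}{\cM_4}\,\me{Q_8}_0,\ }
\end{equation}
with
\begin{align}\label{r}
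r_2&=1+\mu_\pi-\mu_K-4g_\eta=1.045\pm0.074,\nonumber\\
r_0&=r_2+3f_K+2L_5\Delta/F^2=1.12\pm0.14 .
\end{align}
The rescattering functions $f_0$ and $f_2$ have dropped out, as has $\Phi$.

The local terms in eq.~(\ref{r}) follow from factorization. At $N_C=\infty$, $\cA$ has no $I=2$ amplitude and $\cs_{ds}^2$ does not contribute to mixing. Thus $r_2=1$ in that limit \emph{to all orders in the quark masses}, and no strong low-energy constant enters.

For $I=0$, the factorized annihilation and emission amplitudes are in the ratio $\lambda=1+8L_5\Delta/F^2$. This is the difference that generates the large-$N_C$ amplitude of $Q_6$ \cite{Pich}. Eqs.~(\ref{Q68}) and (\ref{tree}) give $\me{O_d^+}_0\propto\lambda+\frac13$ and $\me{Q_8}_0\propto4(\lambda+1)$. Their ratio yields the last term of $r_0$, where we use $L_5=1.2\cdot10^{-3}$ \cite{CGPR}.

A tensor bilinear cannot create a single pseudoscalar, so eq.~(\ref{tensor}) implies $\tilde O_d^+\to-\frac12O_d^+$ at large $N_C$. The same holds for the mixing operators. Eqs.~(\ref{double}) and (\ref{r}) therefore also apply to $\tilde O_d^+$, with $\cM_3$ in place of $\cM_2$.

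\subsection{Isospin breaking in $\epe$}\label{sec:IB}

The corrections enhanced by $1/\omega$ are the $I=2$ amplitudes of $\Delta I=1/2$ operators. For each sign, the vertices (\ref{LO}) contain two independent combinations with $\Delta I=1/2$. We choose $O_s$ and $O_u+O_d+O_s$.

The isospin-breaking part of $\chi$ is $-8\zeta\Delta\,\tau$, with $\tau=E_{uu}-E_{dd}$. The induced $\Delta I=3/2$ amplitude is linear in $\tau$. So is the amplitude of $U_{ds}\tr(\tau U^{\pm1})$, which represents $O_u-O_d$. By the Wigner--Eckart theorem their ratio does not depend on the isovector $\tau$, and we may set $\tau=E_{ud}$.

The linearized field equation is then solved by eq.~(\ref{bgI}) with $h=\zeta x$. To first order $X^3=0$, so the subtraction of $\sn_{ds}$ has no effect. The fluctuations of definite mass are
\begin{equation}
\hat\eta'=\hat\eta-\zeta\xi_{du},\qquad \xi'_{ud}=\xi_{ud}+6\zeta\hat\eta ,
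\end{equation}
and the kaon mass matrix has an off-diagonal entry $-4\zeta\Delta$. With $\mu_K'=\partial\mu_K/\partial M_K^2$, eqs.~(\ref{tad}) and (\ref{bub}) give
\begin{align}
\av{\hat\eta\,\xi_{ud}}&=4\zeta(\mu_\pi-\mu_\eta), & \av{\xi_{du}\hat\eta'}&=\zeta f_{\pi\eta}\,x^2, & \av{\xi_{us}\hat\eta'}&=\zeta j\,xk,\nonumber\\
\av{\xi_{us}\xi_{sd}}&=-16\zeta\Delta\mu_K', & \av{\xi_{ds}\xi_{su}}&=-2\zeta f_K\,x^2, & \av{\xi_{ds}\xi'_{ud}}&=4\zeta g_1\,xk .
\end{align}
Here $\Delta\mu_K'=0.0108$, $f_{\pi\eta}=-M_K^2J_{\pi\eta}(M_K^2)/(6F^2)=-0.025$ and
\begin{align}
j={}&\frac{(18M_K^2-13M_\pi^2)J_{K\eta}+\Delta^2\bar J_{K\eta}/M_\pi^2}{24F^2}\nonumber\\
&-\frac{\Delta}{6F^2}\frac{\partial}{\partial m^2}\Big[(2M_K^2-M_\pi^2)J_{m\eta}-3\Delta(m^2-M_\eta^2)\frac{\bar J_{m\eta}}{M_\pi^2}\Big]_{m=M_K}=0.006 ,
\end{align}
at $q^2=M_\pi^2$. The second line is the mass insertion on the internal kaon.

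Besides eq.~(\ref{varI}) we need
\begin{align}
\delta\sn_{ss}&=\xi_{ss}-\tfrac18k(x\xi_{sd}-5h\xi_{su}), & \tr\delta\sn&=-\tfrac12(xk\xi_{sd}+2hx\xi_{ud}-hk\xi_{su}),\nonumber\\
\delta\cs_{ss}&=-\tfrac12(k\xi_{su}-4h\xi_{ss})-\tfrac18hxk\,\xi_{sd}, & \tr\delta\cs&=-x\xi'_{ud}-k\xi_{su}.
\end{align}
The tree vertex of $\cE_s$ is $\zeta x^2k$. In this unit we write the averages of $\delta\cs_{ds}\delta\sn_{ss}$ and $\delta\sn_{ds}\delta\cs_{ss}$ as $N_E+d_E$ and $N_A+d_A$. We call those of $\delta\cs_{ds}\tr\delta\sn$ and $\delta\sn_{ds}\tr\delta\cs$ respectively $t_E$ and $t_A$. Multiplying out,
\begin{align}\label{dt}
d_E&=g_\eta+j+f_{\pi\eta}+\mu_\pi-\mu_K-\Delta\mu_K', & t_E&=2(\mu_\pi-\mu_K)-4\Delta\mu_K',\nonumber\\
d_A&=6g_\eta+f_K+\tfrac12(\mu_\eta-\mu_K), & t_A&=2f_K-4g_1+\mu_\pi-\mu_K .
\end{align}
All four vanish for $M_K=M_\pi$, as $SU(3)$ symmetry requires.

The factorizable terms share the $K\pi$ form factor with $\me{O_d}_2$. They differ from it only through the couplings $P_q=\langle0|\bar q\,i\gamma_5q|\pi^0\rangle$. Define $\kappa=(P_u+P_d+P_s)/P_s$. At next-to-leading order the singlet density is proportional to
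\[
\tr(Xv)+16(3L_7+L_8)\tr(\chi X)/F^2 ,
\]
where now $v_{ud}=4\zeta(\mu_\eta-\mu_\pi+2\Delta\mu_K')$ and $\tr(\chi X)=-12\zeta\Delta x$. Dividing by $X_{ss}=-2\zeta x$,
\begin{equation}
\kappa=96(3L_7+L_8)\Delta/F^2+5\mu_\pi-2\mu_K-3\mu_\eta-4\Delta\mu_K' .
\end{equation}
The scale dependence of the loops cancels against the known running of $L_8$ \cite{GL}, which is a further check. The inputs $L_7=(-0.32\pm0.10)\cdot10^{-3}$ and $L_8=(0.53\pm0.11)\cdot10^{-3}$ \cite{CGPR} give $\kappa=-0.9\pm0.8$.

This large uncertainty does not reach $P_s$, by an argument like that of Ref.~\cite{GTW}. Write the coupling of the $\pi^0$ to the current $\bar q\gamma_\mu\gamma_5yq$ as $12\zeta F_\pi(1+\varphi)$, where $\varphi$ is a chiral correction. Taking the divergence,
\[
12\zeta(1+\varphi)F_\pi M_\pi^2=2m_uP_u+2m_dP_d-4m_sP_s,\qquad F_\pi M_\pi^2=\hat m(P_u-P_d).
\]
To first order in $m_d-m_u$ and to all orders in $m_s$, it follows that
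\begin{equation}
\frac{P_s}{P_d}=\frac1{2R}\;\frac{2m_s+\hat m(1+3\varphi)}{2m_s+\hat m(1-\kappa)} .
\end{equation}
Both chiral corrections are multiplied by $\hat m/2m_s\simeq0.02$, and we set the last fraction to one.

Collecting the pieces,
\begin{equation}\label{IB}
\boxed{\ \frac{\me{O_s^\pm}_2}{\me{O_d^\pm}_2}=\frac{1+d_E\pm d_A}{2R},\qquad
\frac{\me{O_u^\pm+O_d^\pm+O_s^\pm}_2}{\me{O_d^\pm}_2}=\frac{\kappa+t_E\pm t_A}{2R}.\ }
\end{equation}
The denominators are given by eq.~(\ref{double}) and by $\me{O_d^-}_2=\me{Q_8}_2/12$. Table~\ref{tab:IB} shows the results. The amplitudes of $O_s^\pm$ are stable against chiral corrections. Those of $O_u^\pm+O_d^\pm$ inherit the error on $L_7$, as does the Standard Model $\Omega_{\rm eff}$ \cite{CGPR}.

\begin{table}[ht]
\centering
\caption{The isospin-violating ratio $2R\,\me{O}_2/\me{O_d^\pm}_2$ at $\alpha=0$.}\label{tab:IB}
\medskip
\begin{tabular}{lcccc}
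\hline
 & $O_s^+$ & $O_s^-$ & $O_u^++O_d^+$ & $O_u^-+O_d^-$\\
\hline
LO & $1$ & $1$ & $-1$ & $-1$\\
NLO & $1.05\pm0.10$ & $1.01\pm0.16$ & $-1.6\pm0.9$ & $-2.1\pm0.8$\\
\hline
\end{tabular}
\end{table}

\section{DISCUSSION}

We work in the $\overline{\rm MS}$ scheme at 3~GeV. The mixing matrix elements $\cM_2,\dots,\cM_5$ are proportional to $-\frac53B_2$, $\frac13B_3$, $2B_4$ and $\frac23B_5$. The lattice values are $B_2=0.479(4)$, $B_3=0.746(21)$, $B_4=0.897(10)$ and $B_5=0.688(12)$ \cite{mix}. Hence
\begin{equation}
\cM_2/\cM_4=-0.445(6),\qquad \cM_3/\cM_4=0.139(4),\qquad \cM_5/\cM_4=0.256(5).
\end{equation}
The lattice decay amplitudes are $\me{Q_8}_2=1.07(6)~{\rm GeV}^3$ and $\me{Q_7}_2/\me{Q_8}_2\simeq0.217$ \cite{RBC,ABB}.

These data allow a partial test of the method. The ratios $\me{Q_7}_2/\me{Q_8}_2$ and $\cM_5/\cM_4$ both equal $\tilde G_-/G_-$ up to local terms. The factorized current products contribute $-F_\pi\Delta/\me{Q_8}_2=-0.020$ to the first. They contribute $(m_s+m_d)^2/(2M_K^2B_4)=0.017$ to the second, for $m_s+m_d=86$~MeV. After subtraction the two ratios are $0.237$ and $0.239$. There is thus no sign of colour-dependent non-factorizable terms at the level of $0.01$. We allow for such terms by adding an error of $0.01$ to $\cM_3/\cM_4$.

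Table~\ref{tab:ME} gives the $I=2$ matrix elements that follow from eq.~(\ref{double}). For comparison we evaluated eqs.~(67), (85) and (94) of Ref.~\cite{ABG}, with their cutoff range $0.6$--$0.7$~GeV. We evolved them from 1 to 3~GeV with the leading-logarithmic factor $[m_s(3)/m_s(1)]^{\gamma/8}=0.653^{\gamma/8}$, where $\gamma$ is the matrix in their eq.~(73).

\begin{table}[ht]
\centering
\caption{$I=2$ matrix elements at 3~GeV. Those of the $u$-type operators have the opposite sign. The Dual QCD errors show only the cutoff variation, which is negligible for $T_d$.}\label{tab:ME}
\medskip
\begin{tabular}{lccc}
\hline
 & $\me{O}_2/\me{Q_8}_2$ & this work (GeV$^3$) & Dual QCD (GeV$^3$)\\
\hline
$O_d^+$ & $-0.0388(28)$ & $-0.042(4)$ & $-0.052(6)$\\
$\tilde O_d^+$ & $0.0121(13)$ & $0.0129(15)$ & $0.012(3)$\\
$T_d$ & $0.059(9)$ & $0.063(10)$ & $0.12$\\
$\tilde T_d$ & $0.262(19)$ & $0.28(3)$ & $0.37(4)$\\
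\hline
\end{tabular}
\end{table}

The largest change is for the colour-singlet tensor operator, which is about half the model value. The model also makes the $u$-type tensor amplitude $3/2$ times as large as the $d$-type one at 1~GeV (eqs.~(84) and (85) of Ref.~\cite{ABG}). Isospin requires equal magnitudes. With Table~\ref{tab:ME}, every $\Delta I=3/2$ four-quark matrix element is tied to lattice QCD.

For a new interaction ${\cal H}=\sum_iC_iO_i+{\rm h.c.}$, eq.~(\ref{eps}) gives the shift
\begin{equation}
\delta\,{\rm Re}(\epe)=(1.26\pm0.07)\cdot10^3\,{\rm TeV}^2\sum_iw_i\,{\rm Im}\,C_i(3~{\rm GeV}),\qquad
w_i=\frac{\me{O_i}_2-\omega\me{O_i}_0}{\me{Q_8}_2}.
\end{equation}
We use $\me{Q_8}_0/\me{Q_8}_2=2.3(4)$, obtained by rescaling the lattice value of $\me{Q_8}_0$ \cite{RBC,ABB} from 4 to 3~GeV with $1/m_s^2$. The new weights are
\begin{align}\label{final}
w(O_d^+)&=-0.047(4), & w\big(\tfrac12[O_u^++O_{u'}^+]\big)&=0.034(2), & w(O_s^+)&=-6(2)\cdot10^{-4},\nonumber\\
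w(\tilde O_d^+)&=0.0148(17), & w\big(\tfrac12[\tilde O_u^++\tilde O_{u'}^+]\big)&=-0.0107(11), & w(O_s^-)&=11(8)\cdot10^{-4}.
\end{align}
The other $O^-$ reduce to $Q_6$, $Q_8$ and $O_s^-$ through eqs.~(\ref{Q68}) and (\ref{iso}). The central values of $w(O_s^\pm)$ come almost entirely from isospin violation. Their errors come mainly from the Zweig-violating amplitude (\ref{Os0}), for which scale variation is only a rough guide.

The Standard Model isospin correction cannot be reused for other flavour structures. Consider a penguin operator like $Q_6$ in which the right-handed current contains only $u$ and $d$ quarks. It equals $Q_6-8O_s^-$. At fixed $I=0$ amplitude, eq.~(\ref{IB}) shifts its $\Omega_{\rm IB}$ by
\begin{equation}
-\frac{1+d_E-d_A}{3R\,\omega}\,\frac{\me{Q_8}_2}{\me{Q_6}_0}=0.21\pm0.05 ,
\end{equation}
where $\me{Q_6}_0/\me{Q_8}_2=-0.94(17)$ at 1.3~GeV \cite{ABB}. This is about twice the whole Standard Model $\Omega_{\rm eff}$. The shift is absent in the Standard Model because $d_R$ and $s_R$ have equal couplings there.

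We have not computed the $O(\alpha)$ loop corrections to the new vertices, which are also enhanced by $1/\omega$ for $\Delta I=1/2$ operators. Nor have we determined the amplitudes of the dipole operators or of $O_u^+-O_{u'}^+$ and its crossed partner. These start at $O(p^2)$ and have $\Delta I=1/2$. None of these omissions affects the isospin-limit results of Table~\ref{tab:ME}. Their main theoretical uncertainty is the $1/N_C$ counterterm in $r_2$, which a lattice calculation of $\me{O_d^+}_2$ could measure without disconnected diagrams.

\end{document}
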